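# Instability of conventional magnetic order in an insulating film of randomly placed dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite film of freely rotating dipoles with frozen random hard-sphere positions and untruncated dipolar interactions. Simulations suggest that it freezes into a glass instead of ordering. We prove that at any temperature $T>0$ it has no spontaneous magnetization, no magnetic Bragg peaks and no latent heat, provided its magnetization curve obeys $m(h)-m(0^+)=o(|\ln h|^{-1/3})$. The pair correlations are then the same in all equilibrium states. If the film lies at any finite distance above a soft-magnetic plate, these conclusions hold with no proviso. We do not decide whether the spin-glass order parameter is nonzero.

## 1. Introduction

Magnetic nanoparticles held apart in an insulating matrix are coupled almost entirely by their stray fields. A film of such particles can therefore be modelled by point dipoles at frozen random positions. Majlis and Zuckermann [1] simulated small periodic cells of this model. They found that the moments freeze near 1.5 K while the magnetization per particle falls as $N^{-1/2}$, and they concluded that the film is a glass and not an ordered magnet.

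Small cells cannot settle this question, and other work points in different directions. Simulations of strongly diluted planar Ising dipoles find a paramagnet at all $T>0$ [2]. Mean-field theory predicts in-plane ferromagnetism for dense random monolayers of uniaxial particles [3]. Heuristic arguments of the Imry–Ma type [4] predict that disorder destroys dipolar ferromagnetism [5, 6].

The rigorous form of the Imry–Ma argument, due to Aizenman and Wehr [7], does not apply here for two reasons.

First, in two dimensions it needs interactions that decay faster than $r^{-3}$. At the dipolar exponent a domain of size $L$ can cost $L\ln L$, whereas disorder gains only $L$. The obstacle is real: Ding, Huang and Maia [8] proved that the Ising ferromagnet with $r^{-3}$ couplings stays ordered in a weak random field. The theorem of Biskup, Chayes and Kivelson [9] excludes magnetization when the $r^{-3}$ tail is repulsive, as it is for perpendicular moments. We know of no theorem for the in-plane magnetization of this film.

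Second, that argument needs a random parameter conjugate to the order. Here only the positions are random.

In this article we address both difficulties for the model of [1], at every $T>0$ and for any thickness. We start from a wall that carries no magnetic charge on average and roughen it on all scales. It gains $(\ln L)^{2/3}$ per unit length from the positional disorder. We then show that the mean forces on the particles determine the spin correlations, so that any difference between the correlations of two phases couples to the positions.

Roughening a wall scale by scale goes back to Binder [10], and our polygon resembles those of Leighton and Shor [11] and of Ding and Wirth [12]. The magnetostatic stiffness of such walls is discussed in [13]. Our treatment of perpendicular moments uses the idea of [9].

Section 2 defines the model and gives the basic inequality. Section 3 states and proves the thermodynamic results, using one local result that is proved in Section 4.

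## 2. Model and Method

We take the particle diameter, the moment and Boltzmann's constant as units, and fix $T=1/\beta>0$. Positive constants $c,C$ may depend on $T$, the film and the states considered, but not on the lengths that tend to infinity.

**Positions.** The centres $\omega=\{x_i\}$ lie in a slab $\mathbb R^2\times[0,t]$, with $t>0$. We write $\bar x$ for the horizontal projection of $x$, and identify a planar region with the part of the film above it.

The positions are completely random subject to $|x_i-x_j|\ge1$. That is, they follow the hard-sphere Gibbs law with some activity $z$. This law obeys the insertion formula [14]

$$
\mathbb E\sum_{x\in\omega}G(\omega\setminus x,x)=z\int_{\rm slab}\mathbb E\big[\mathbf 1_{\{{\rm dist}(x,\omega)\ge1\}}G(\omega,x)\big]\,dx. \tag{1}
$$

In particular its two-particle density is at most $z^2$.

We assume $4\pi z/3<\mathrm e$. By Theorem 1 of [15], changing the activity within $[0,z]$ at distance $r$ from a bounded region $\Lambda$ then changes the law in $\Lambda$ by at most $C|\Lambda|e^{-cr}$ in total variation. The law is therefore unique and has exponentially decaying correlations. It is invariant under horizontal translations and under rotations about the vertical.

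Averaging (1) across the slab gives $\rho\ge z(1-4\pi\rho/3)$ for the mean density $\rho$. The density $\rho=1/8$ used in [1] thus has $4\pi z/3\le1.1$, well inside our range.

**Energy.** The spins $S_i$ are unit vectors in $\mathbb R^3$, and

$$
H=\sum_{i<j}S_i\cdot D(x_i,x_j)S_j,\qquad D(x,y)=\frac{D_0(n)}{|x-y|^3},\qquad D_0(n)=1-3nn^T,
$$

where $n$ is the direction of $x-y$. We call this the *free film*.

In the *backed film*, an infinitely permeable medium fills $x_3<-b$, for an arbitrary $b>0$. For electric dipoles this medium is a metal. We then add $-\nabla_x\nabla_y|x-y^*|^{-1}$ to $D$, where $y^*$ is the mirror image of $y$. We also add to $H$ the energy of each dipole with its own image. These terms are analytic above the plate.

In both films the hard core bounds the interaction of a square of side $r\ge2$ with its exterior by $Cr\ln r$.

**States.** Take squares $\Lambda_\nu$ of any orientation, with sides tending to infinity. Place them at random, so that the origin is uniformly distributed in $\Lambda_\nu$. Give the spins in $\Lambda_\nu$ the Gibbs distribution for

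$$
\lambda_\nu H+\sum_iU_\nu(x_i,S_i),
$$

where $\lambda_\nu\to1$ and the potential $U_\nu$, carried along with the square, tends uniformly to zero.

A *state* is a subsequential limit of the joint law of $(\omega,S)$, tested against bounded functions that are measurable in $\omega$ and continuous in the spins. Such limits exist because the spin space is compact and the law of $\omega$ is fixed. They include the phases selected by an infinitesimal uniform field, staggered field, anisotropy or shift of temperature.

States are translation invariant, and rotating a state about the vertical gives a state. We write $\langle\cdot\rangle$ for the expectation given $\omega$. To compare two states $S,S'$ we take a joint limit of their finite systems, chosen independently given $\omega$.

**Magnetization curve.** Let $f(\mathbf h)$ be the quenched free energy per unit area in a uniform field $\mathbf h$. Cutting a large square into squares of side $r$ shows that $f$ exists, and that it differs from its value for side $r$ by at most $C\ln r/r$. For $0<h\le1$ define

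$$
m(h)=\max_{|e|=1}\frac{f(0)-f(he)}{h},\qquad m_0=m(0^+).
$$

Thus $m(h)$ is the magnetization averaged over fields between $0$ and $h$, in the most favourable direction. It is nondecreasing, and $m_0$ is the spontaneous magnetization.

**The exchange inequality.** Let $A$ be a subset of a fixed bounded region. Let $\omega^\pm$ be obtained from $\omega$ by displacing particles in that region, in such a way that *each of $\omega^\pm$ has the same law as $\omega$*. Both $A$ and the displacements may use additional independent random variables.

Let $S^+$ equal $S'$ on the particles originally in $A$ and $S$ elsewhere. Let $S^-$ be the opposite choice. Then

$$
\mathbb E\big[H(\omega^+,S^+)+H(\omega^-,S^-)-H(\omega,S)-H(\omega,S')\big]\ge0. \tag{2}
$$

To prove this, work in finite volume and condition on the two squares. With probability tending to one, both contain the region concerned. The map $(S,S')\mapsto(S^+,S^-)$ only permutes integration variables. Jensen's inequality therefore bounds

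$$
\ln\frac{Z(\omega^+)Z'(\omega^-)}{Z(\omega)Z'(\omega)}
$$

below by $-\beta$ times the thermal mean of the energy change. This logarithm has zero expectation. The contributions of $\lambda_\nu-1$ and $U_\nu$ to the energy change vanish in the limit, which gives (2).

For any vectors $\sigma_i$ attached to the particles, define the wall energy

$$
W_\sigma(A)=-\sum_{i\in A,\ j\notin A}\sigma_i\cdot D(x_i,x_j)\sigma_j .
$$

With no displacements, the bracket in (2) equals $W_{S-S'}(A)$. Applying the same reasoning to the reversal of the spins in $A$, within one system, gives

$$
\mathbb E\,W_S(A)\ge0. \tag{3}
$$

## 3. Thermodynamic properties

We say that the film is *free of conventional order* at temperature $T$ if:

a) $m_0=0$;

b) for almost every $\omega$, the correlations $\langle S_iS_j^T+S_jS_i^T\rangle$, including $i=j$, are the same in all states;

c) $f(0)$ is differentiable in the temperature, so there is no latent heat;

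d) in every state the structure factor is isotropic in the plane and has no Bragg peaks, and the mean in-plane quadrupole moment is zero.

Put

$$
\Theta(J)=\sum_{k=1}^{J}\big[m(2^{-k})^2-m_0^2\big].
$$

**Theorem 1 (free film).** *Let $T>0$.*

*(i) If $m_0>0$, then $\Theta(J)\ge cJ^{2/3}$ for all large $J$.*

*(ii) If $m_0=0$ and $\liminf\Theta(J)/J^{3/4}=0$, the film is free of conventional order.*

*In particular, the film is free of conventional order whenever*

$$
m(h)-m_0=o(|\ln h|^{-1/3})\qquad\text{or}\qquad m(h)=o(|\ln h|^{-1/8}). \tag{4}
$$

Condition (4) holds if $m(h)-m_0=O(h^\alpha)$ for any $\alpha>0$. It does not presuppose that $m_0$ vanishes.

**Theorem 2 (backed film).** *For every $b>0$ and every $T>0$, the backed film is free of conventional order.*

Both proofs use the following result, established in Section 4. We call $\langle\nabla_{x_i}H\rangle$ the mean force on particle $i$, omitting the minus sign.

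**Proposition.** *If two states almost surely have the same mean force on every particle, they have the same correlations $\langle S_iS_j^T+S_jS_i^T\rangle$ and the same energy per unit area.*

### Magnetization of a block

**Lemma 1.** *Let $M$ be the total moment of a square of side $\ell=4^k$. In every state,*

$$
\mathbb E|M/\ell^2|^2\le m(\ell^{-1/8})^2+C\ell^{-1/8}. \tag{5}
$$

*There is a state whose mean moment per unit area $\mathbf m$ has length $m_0$.*

*Proof.* Put $h=\ell^{-1/8}$ and cut the square into $\ell$ squares of side $r=\ell^{1/2}$. Uniformly in the exterior spins, the logarithm of the conditional thermal mean of $e^{\beta he\cdot M}$ is at most

$$
\sum_{\text{small squares}}\ln\frac{Z(he)}{Z(0)}+C\ell^2\frac{\ln r}{r}.
$$

After division by $\ell^2$, this has mean at most $\beta hm(h)+C\ell^{-1/4}$. Its variance is at most $C/\ell$, by the decay of positional correlations. Chebyshev's inequality shows that it exceeds its mean by $\ell^{-1/4}$ with probability at most $C\ell^{-1/2}$.

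Take a net of $C\ell^{1/4}$ directions $e$, with mesh $\ell^{-1/8}$. A union bound and the exponential Markov inequality give $|M|/\ell^2\le m(h)+C\ell^{-1/8}$, except with probability $C\ell^{-1/4}$. Since $|M|\le C\ell^2$, this proves (5). The perturbations defining a state change the conditional law in the square by a factor tending to one, so they do not affect the bound.

For the last assertion, apply fields $h_\nu e_\nu\to0$, with $e_\nu$ maximizing in the definition of $m(h_\nu)$. Take the squares sufficiently large. Concavity of the free energy makes the mean magnetization along $e_\nu$ at least $m(h_\nu)-o(1)$. A limit state has $|\mathbf m|\ge m_0$, and (5) gives equality. ∎

Call a state with $|\mathbf m|=m_0$ *maximal*. If $m_0=0$, every state is maximal.

For a translation-invariant field $\sigma$ with mean $u$ per unit area, let $V_\sigma(\ell)$ be the mean square deviation from $u$ of its average over a square of side $\ell$. By (5), a maximal state satisfies

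$$
V_S(4^k)\to0,\qquad \sum_{k<2J}V_S(4^k)\le C[1+\Theta(J)]. \tag{6}
$$

For two maximal states the same holds for $S-S'$.

### Mean energy of a wall

For $x\in\mathbb R^2$ let $\phi(x)=(1+|x|^2)^{-1/2}$, and define a matrix $K(x)$ as follows.

- For the free film, its horizontal block is $-\nabla\nabla\phi$, its entry $K_{33}$ is $\phi^3$, and its other entries vanish.
- For the backed film, $K_{33}=2\phi^3$ and all other entries vanish.

In both cases

$$
|D(x,y)-K(\bar x-\bar y)|\le C\phi(\bar x-\bar y)^4
$$

for allowed pairs. For the backed film this follows by differentiating the expansion

$$
|x-y|^{-1}-|x-y^*|^{-1}=\frac{2(x_3+b)(y_3+b)}{|\bar x-\bar y|^{3}}+O(|\bar x-\bar y|^{-5}).
$$

Let $\sigma$ be translation invariant, with $|\sigma_i|\le2$. Let $\Gamma(x)$ be the mean density of $\sum_{i\ne j}\sigma_i\sigma_j^T$ at horizontal separation $x$. It is bounded, because the two-particle density is. From now on $L=16^{2J}$.

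**Lemma 2.** *Let $A$ be a fixed polygon or disc of diameter at most $2L$ and perimeter $|\partial A|$. Let $a(x)$ be the area of $\{y\in A:y+x\notin A\}$. Then*

$$
\mathbb EW_\sigma(A)=-\int a\,{\rm tr}(K\Gamma)\,dx+O(|\partial A|), \tag{7}
$$

$$
\mathbb EW_\sigma(A)=-\int a\,(u\cdot Ku)\,dx+O\Big(|\partial A|\Big[1+\sum_{k<2J}V_\sigma(4^k)\Big]\Big). \tag{8}
$$

*Proof.* The function $a$ vanishes at $0$, has Lipschitz constant at most $|\partial A|$, and is bounded by $2L|\partial A|$. Since $|x|\phi^4$ is integrable, replacing $D$ by $K$ gives (7).

Write $\Gamma=uu^T+\tilde\Gamma$. The regions $|x|<1$ and $|x|\ge L$ contribute $O(|\partial A|)$ to the integral of $\tilde\Gamma$.

Let $G_k$ be the restriction of $aK$ to the shell $16^k\le|x|<16^{k+1}$. Its $L^1$ norm is at most $C|\partial A|$, and its total variation is at most $C|\partial A|16^{-k}$. Let $\chi$ be the normalized indicator of a centred square of side $4^k$. Then

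$$
\|G_k-G_k*\chi*\chi\|_1\le C|\partial A|4^{-k}.
$$

Moreover, $\tilde\Gamma*\chi*\chi$ is the covariance of two block averages, apart from diagonal terms of order $16^{-k}$. It is therefore bounded by $C[V_\sigma(4^k)+16^{-k}]$.

The shell thus contributes at most $C|\partial A|[V_\sigma(4^k)+4^{-k}]$. Summing over $k<2J$ proves (8). ∎

### A rough wall

Fix horizontal axes and a number $\varepsilon\in[1/J,1]$. For $j=0,\dots,J-1$, divide $[0,L]$ into intervals $I$ of length $\ell_j=16^{-j}L$, which form generation $j$. Let $d_I(x_1)$ be the distance from $x_1\in I$ to the ends of $I$, extended by zero outside $I$.

Take independent standard normal variables $\zeta_I$, independent of the film, and set

$$
\gamma=\varepsilon\sum_I{\rm sign}(\zeta_I)\,d_I,\qquad
A=\{0<x_1<L,\ -\varepsilon L<x_2<\gamma(x_1)\}. \tag{9}
$$

Independence of the signs gives

$$
\mathbb E\int_0^L\gamma'^2\,dx_1=\varepsilon^2JL,\qquad \mathbb E|\partial A|\le CL(1+\varepsilon J^{1/2}). \tag{10}
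$$

**Lemma 3.** *If two states have different mean forces, then for all large $J$, uniformly in $\varepsilon$,*

$$
\mathbb E\,W_{S-S'}(A)\ge c\,J\varepsilon^{1/2}L. \tag{11}
$$

*Proof.* We construct displacements that preserve the law of the positions and lower the energy of the exchanged configurations. We then apply (2).

*Step 1: Gaussian coordinates.* Let $F(\eta,x)$ be the difference between the two mean forces on the particle $x$ in the configuration $\eta\cup x$. Interchange the states if necessary. By (1), some Cartesian component $F_\alpha$ is then positive on a set of $(\eta,x)$ of positive measure, on which ${\rm dist}(x,\eta)>1$.

In a cube $Q$ of side $q<1/2$ inside the slab, write the coordinate $x_\alpha$ as its lowest value plus $q\Phi(g)$. Here $\Phi$ is the standard normal distribution function. By Lebesgue's differentiation theorem, there is a dyadic cube $Q$ for which, with positive probability,

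$$
{\rm dist}(\eta,Q)>1\qquad\text{and}\qquad\int_Q\Phi'(g)F_\alpha\,dx>0.
$$

Approximate this event by an event $\mathcal E$ that depends on a bounded window and still implies ${\rm dist}(\eta,Q)>1$. For a sufficiently good approximation,

$$
\mathbb E\Big[\mathbf 1_{\mathcal E}\int_Q\Phi'(g)F_\alpha\,dx\Big]>0. \tag{12}
$$

Translate $Q$ and $\mathcal E$ to the sites $p$ of a square lattice, so widely spaced that no window meets another cube. Call $p$ *active* if its cube contains a particle and the other particles satisfy the translated event.

Moving an active particle within its cube violates no hard core and does not change which sites are active. Given all the remaining data, the coordinates $g_p$ of the active particles are therefore independent standard normal variables. Supply the inactive sites with independent dummy variables $g_p$ of the same law.

Let $O_p(S)=\partial H/\partial g_p$. These derivatives are bounded, and the second derivatives are bounded by $C(1+|p-p'|)^{-5}$. By (1) and (12),

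$$
\kappa=\mathbb E[O_p(S)-O_p(S')]>0.
$$

*Step 2: disjoint cores.* Let $\gamma_j$ be the part of $\gamma$ coming from generations before $j$. It is affine on each interval $I$ of generation $j$. The *core* of $I$ is the parallelogram

$$
\Pi_I=\{x_1\in\text{middle half of }I,\ \ |x_2-\gamma_j(x_1)|<\varepsilon\ell_j/8\}.
$$

Over this middle half, $|\gamma_{j+1}-\gamma_j|\ge\varepsilon\ell_j/4$. The final wall $\gamma$ and all later cores stay within vertical distance

$$
\frac{\varepsilon}{2}\sum_{i>j}\ell_i\le\frac{\varepsilon\ell_j}{30}
$$

of $\gamma_{j+1}$. It follows that:

- the cores are disjoint;
- the position of $\Pi_I$ depends only on earlier generations;
- $\Pi_I$ lies inside $A$ if $\zeta_I>0$, and outside $A$ otherwise.

All slopes are at most $J$, and $\ell_j\ge L^{1/2}$. For large $J$, both the inradius of $\Pi_I$ and its distance from $\partial A$ therefore exceed $L^{1/3}$. The number $N_I$ of lattice sites in $\Pi_I$ is comparable to $\varepsilon\ell_j^2$.

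*Step 3: displacements.* Put $\xi_I=N_I^{-1/2}\sum_{p\in\Pi_I}g_p$ and

$$
g_p^\pm=g_p+N_I^{-1/2}(\pm\zeta_I-\xi_I)\qquad(p\in\Pi_I),
$$

leaving the other coordinates unchanged. This defines $\omega^\pm$.

Make these replacements one core at a time, with earlier generations first. Given the $\zeta$'s already used, the next core is fixed and untouched. Its $\xi_I$ is standard normal and independent of all orthogonal components of the current vector $g$. Replacing it by the fresh variable $\pm\zeta_I$ does not change the law of that vector. Hence each of $\omega^\pm$ has exactly the law of $\omega$.

*Step 4: energy gain.* Expand the sum over both signs of $H(\omega^\pm,S^\pm)-H(\omega,S^\pm)$ in the displacements. The second-order remainder is at most $C\sum_I(\zeta_I^2+\xi_I^2)$. Its mean is $O(L^{1/2})$, since there are at most $L^{1/2}$ intervals.

Let $\bar O_I$ be the average of $O_p$ over $\Pi_I$. Spins on the other side of the wall change $O_p$ by at most $CL^{-2/3}$. The first-order term is therefore

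$$
\sum_I N_I^{1/2}\Big\{-|\zeta_I|\,[\bar O_I(S)-\bar O_I(S')]-\xi_I\,[\bar O_I(S)+\bar O_I(S')]+o(1)(|\zeta_I|+|\xi_I|)\Big\}.
$$

Given the earlier generations, the first term in braces has mean $-\sqrt{2/\pi}\,\kappa$.

For the second term, the mean ergodic theorem gives $\bar O_I(S)+\bar O_I(S')\to O_\infty$ in $L^2$, where $O_\infty$ is invariant under lattice translations. The convergence is uniform over convex sets whose inradius tends to infinity. By invariance, $\mathbb E[g_pO_\infty]$ does not depend on $p$. By Bessel's inequality it is square summable in $p$, so it is zero. Since $\xi_I$ has unit variance, the second term has mean $o(1)$.

Finally, $\sum_IN_I^{1/2}\ge cJ\varepsilon^{1/2}L$. The displacements thus lower the mean energy by at least $cJ\varepsilon^{1/2}L$, and (2) gives (11). ∎

### Proof of Theorem 1

*(i)* Suppose $m_0>0$, and take a maximal state $S$ with mean $\mathbf m$.

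This mean cannot be vertical. If it were, (6) and (8), applied to a square of side $L$, would give

$$
\mathbb EW_S\le-c\,m_0^2L\ln L+CL[1+\Theta(J)].
$$

Since $\Theta(J)=o(J)$ and $J$ is proportional to $\ln L$, this contradicts (3).

Let $S'$ be $S$ rotated by a right angle about the vertical, and let $\mathbf m'$ be its mean. By (6), $\mathbb E[MM^T]/\ell^4$ tends to $\mathbf m\mathbf m^T$ in one state and to $\mathbf m'\mathbf m'^T$ in the other. These matrices differ. By the Proposition the mean forces differ, so Lemma 3 applies.

The vector $u=\mathbf m-\mathbf m'$ is horizontal and nonzero. Choose the $x_1$ axis along it. Since $K_{11}=-\partial_1^2\phi$ has zero integral, integration by parts gives

$$
-\int aK_{11}\,dx=\int_A\!\int_AK_{11}(x-y)\,dx\,dy=\iint\phi(x-y)\,\varrho(dx)\,\varrho(dy),\qquad \varrho=\partial_1\mathbf 1_A .
$$

This is the Coulomb energy of the charge on the wall. The kernel $\phi$ is positive definite, so we may bound the pieces of $\varrho$ separately, at the cost of a constant factor.

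The bottom of $A$ is uncharged. Each end has length $\varepsilon L$ and costs at most $C\varepsilon L\ln L$. The top carries charge $\gamma'\,dx_1$ and costs at most

$$
\iint\frac{|\gamma'(s)|\,|\gamma'(s')|}{\sqrt{1+(s-s')^2}}\,ds\,ds'\le C\ln L\int\gamma'^2\,ds .
$$

Combining (6), (8), (10) and (11), and dividing by $L$, we obtain

$$
cJ\varepsilon^{1/2}\le C(1+\varepsilon J^{1/2})[1+\Theta(J)]+C|u|^2(\varepsilon J+\varepsilon^2J^2). \tag{13}
$$

Take $\varepsilon=\delta J^{-2/3}$. The left side is $c\,\delta^{1/2}J^{2/3}$, whereas the last term is at most $C(\delta J^{1/3}+\delta^2J^{2/3})$. A small fixed $\delta$ gives $\Theta(J)\ge cJ^{2/3}$.

*(ii)* Now all states are maximal and have zero mean. If two of them had different mean forces, (13) would hold with $u=0$. Taking $\varepsilon=J^{-1/2}$ would give $\Theta(J)\ge cJ^{3/4}$ for all large $J$, contrary to the assumption. The Proposition therefore gives b), and shows that all states have the same energy.

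The two one-sided derivatives of the concave function $\beta f(0)$ with respect to $\beta$ are energies of states. These states are obtained by letting $\lambda_\nu\to1$ from either side, with sufficiently large squares. This proves c).

A rotated state is a state, so by b) the structure factor and the mean quadrupole tensor are invariant under rotations of the plane. A locally finite measure with this invariance can have an atom only at zero wave vector. That atom has mass $\lim\mathbb E|M/\ell^2|^2=0$, by (5). This proves d).

Finally, the first condition in (4) gives $\Theta(J)=o(J^{2/3})$. It forces $m_0=0$ by (i), and (ii) then applies. The second condition gives the assumptions of (ii) directly. ∎

### Proof of Theorem 2

Only $K_{33}$ is now nonzero. Its sign supplies the bound that had to be assumed for the free film.

Apply (3) and (7) to any state, with $A$ a disc of radius $L$. For $|x|\le L$ we have $a(x)=2L|x|+O(|x|^3/L)$. Hence

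$$
\int_{1<|x|<L}\frac{\Gamma_{33}(x)}{|x|^2}\,dx\le C. \tag{14}
$$

Let $\chi_s$ be the normalized Gaussian with $\chi_s*\chi_s=e^{-|x|^2/s^2}/(\pi s^2)$, and put

$$
Y(s)=\mathbb E\Big(\sum_iS_{i,3}\,\chi_s(\bar x_i)\Big)^2=\int\Gamma_{33}\,(\chi_s*\chi_s)\,dx+O(s^{-2}).
$$

The kernel in (14) differs from

$$
2\pi\int_1^L\chi_s*\chi_s\,\frac{ds}{s}=\frac{e^{-|x|^2/L^2}-e^{-|x|^2}}{|x|^2}
$$

by a function whose $L^1$ norm is bounded uniformly in $L$. Thus $\int_1^\infty Y(s)\,ds/s<\infty$.

For any two states we can therefore choose $s_k\in[4^k,4^{k+1}]$ with $\sum_k[Y(s_k)+Y'(s_k)]<\infty$. Repeat the shell estimate of Lemma 2 for $\sigma=S-S'$, using the window $\chi_{s_k}$ and the uncentred function $\Gamma_{33}$. It gives

$$
|\mathbb EW_{S-S'}(A)|\le C|\partial A|.
$$

For the polygon (9) with $\varepsilon=J^{-1/2}$, the mean of this bound is $O(L)$. If the forces differed, (11) would require at least $cJ^{3/4}L$. So all states have the same mean forces, and b) follows from the Proposition.

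A maximal state has $\mathbf m_3=0$, because $Y(s)\ge\mathbf m_3^2$. If its horizontal mean were nonzero, rotation by a right angle would change $\lim\mathbb E[MM^T]/\ell^4$, contradicting b). Hence $m_0=0$. Statements c) and d) follow as before. ∎

## 4. Local properties

We now prove the Proposition. Let

$$
B(y)=-\sum_jD(y,x_j)S_j
$$

be the local field. We first show that the mean forces determine $\langle|B(y)|^2\rangle$, using a ring of three dipoles as a weak probe. We then recover the spin correlations from the singularities of this function.

**Three added particles.** Fix an open box $\Omega$ inside the slab, with horizontal sides of length 10. Let $G(\omega)$ be any bounded function that vanishes unless ${\rm dist}(\omega,\Omega)>1$.

For distinct points $\mathbf y=(y_1,y_2,y_3)$ in $\Omega$, let $[\,\cdot\,]_{\mathbf y}$ be the thermal average over three dipoles $s_k$ placed at $y_k$, in the absence of the other particles. Define

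$$
w_{\mathbf y}=\Big[\exp\Big(\beta\sum_ks_k\cdot B(y_k)\Big)\Big]_{\mathbf y},\qquad
\psi_\nu(\mathbf y)=\mathbb E\Big[G\big(\ln\langle w_{\mathbf y}\rangle_\nu-\ln\langle w_{\mathbf y}\rangle'_\nu\big)\Big].
$$

The thermal averages and the field refer to the finite systems defining the two states. The expectation includes the placement of their squares.

A small complex displacement of $\mathbf y$ changes every energy by a small amount, uniformly in $\nu$, $\omega$ and the spins. The $\psi_\nu$ therefore extend to uniformly bounded holomorphic functions near each compact set of triples. By Montel's theorem, a subsequence converges to a real-analytic function $\psi$.

When the mutual distances of the $y_k$ exceed 1, the configuration $\omega\cup\mathbf y$ is allowed. Up to $o(1)$, the gradient $\nabla_{y_k}\psi_\nu$ is then $-\beta$ times the $G$-weighted difference of the mean forces on $y_k$ in that configuration.

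Integrate this gradient against a test function and apply (1) three times. The result is an expectation of force differences in the actual film, and it tends to zero by hypothesis. Thus $\nabla\psi$ vanishes on an open set. The set of distinct triples in $\Omega$ is connected, so **$\psi$ is constant**. This includes triples closer together than the hard core permits.

**The ring.** Let $v_k$ be the vertices of an equilateral triangle of unit side, centred at the origin. Put $y_k=y+rRv_k$, where $R$ is a rotation and $r\to0$. In the frame of the triangle, the direct interaction of the three dipoles is $\frac12r^{-3}s\cdot\mathcal Ds$, with $\mathcal D$ a fixed $9\times9$ matrix.

Its eigenvalues are as follows.

- The modes normal to the triangle give $2,-1,-1$.
- The radial mode gives $7/2$.
- The vortex mode $\tau=(\tau_k)$, formed by the unit tangents to the circumscribed circle, gives $-5/2$.
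- The other four form two degenerate pairs, by symmetry. The in-plane block has trace $0$ and its square has trace $30$, so these eigenvalues are $(-1\pm3\sqrt5)/4$.

The lowest eigenvalue, $-5/2$, is simple, and its eigenvector consists of three unit spins. Hence $\pm\tau$ are the only minima, and they are nondegenerate.

Let $\delta$ be the deviation from the nearer minimum, and let $P=\sum_ks_k$. Since $\sum_k\tau_k=0$, Laplace's method gives

$$
[\,|\delta|^n]_{\mathbf y}=O(r^{3n/2}),\qquad r^{-3}[PP^T]_{\mathbf y}\to R\,\Xi R^T,
$$

where $\Xi$ is a nonzero positive semidefinite matrix. Image terms are even in $s$ and tend uniformly to a quadratic form in $P$, so they do not change these limits.

The matrix $\sum_k\tau_kv_k^T$ is antisymmetric, whereas $\nabla B$ is symmetric. Consequently

$$
\sum_ks_k\cdot B(y_k)=P\cdot B(y)+O(r|\delta|+r^2).
$$

Odd powers average to zero under $s\to-s$. Uniformly in $\nu$ and in the spins of the film, we obtain

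$$
w_{\mathbf y}=1+\tfrac12\beta^2r^3\,B(y)\cdot R\,\Xi R^TB(y)+o(r^3).
$$

Because $\psi$ is constant, its coefficient of $r^3$ vanishes. Averaging over $R$ gives $\mathbb E[G\,\Delta(y)]=0$, where

$$
\Delta(y)=\langle|B(y)|^2\rangle-\langle|B(y)|^2\rangle' .
$$

As $G$ is arbitrary, $\Delta$ vanishes on $\Omega$ for almost every $\omega$ with ${\rm dist}(\omega,\Omega)>1$. This event has positive probability, so by ergodicity it almost surely occurs for some lattice translate of $\Omega$. The function $\Delta$ is analytic away from the particles, and above the plate if there is one. Hence $\Delta\equiv0$ almost surely.

**Recovering the correlations.** Let $X_{ij}=\langle S_iS_j^T\rangle-\langle S_iS_j^T\rangle'$. Then

$$
0=\Delta(y)=\sum_{i,j}{\rm tr}\big[D(y,x_i)^TD(y,x_j)X_{ji}\big].
$$

Put $y=x_i+rn$. Since $D_0(n)^2=1+3nn^T$, the singularity of order $r^{-6}$ gives

$$
{\rm tr}X_{ii}+3n\cdot X_{ii}n=0
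$$

for all unit vectors $n$. The matrix $X_{ii}$ is symmetric and traceless, so $X_{ii}=0$ for every $i$.

Along the same line, now allowing both signs of $r$, the function $\Delta$ has the form $|r|^{-3}f_1(r)+f_2(r)$ with $f_1,f_2$ analytic. Its vanishing for $r>0$ gives $f_1+r^3f_2\equiv0$. Its vanishing for $r<0$ gives $f_1-r^3f_2\equiv0$. Thus $f_1\equiv0$.

Writing $n_i$ for the direction of $y-x_i$, we have shown that

$$
{\rm tr}\Big[D_0(n_i)\sum_{j\ne i}D(y,x_j)X_{ji}\Big]=0
$$

near $x_i$. By analyticity this holds throughout the domain of $\Delta$. Repeating the argument at $x_j$ isolates one term:

$$
{\rm tr}\big[D_0(n_i)D_0(n_j)X_{ji}\big]=0. \tag{15}
$$

This identity extends analytically to all $y\ne x_i,x_j$.

Letting $y\to\infty$ in direction $n$ gives ${\rm tr}X_{ji}+3n\cdot X_{ji}n=0$. Averaging over $n$ shows that the trace vanishes. The symmetric part of $X_{ji}$ therefore vanishes too, which is the first assertion of the Proposition.

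For the free film $D$ is symmetric, so the energies also agree.

For the backed film, (15) now reduces to $(n_i\cdot n_j)\,n_j\cdot X_{ji}n_i=0$. The axial vector of $X_{ji}$ is therefore parallel to $x_i-x_j$. The matrix $D(x_i,x_j)$ commutes with reflection in a vertical plane through the two particles, so the axial vector of its antisymmetric part is normal to that plane. The two axial vectors are orthogonal, and the pair energies again agree. The energies of dipoles with their own images agree because $X_{ii}=0$. ∎

## 5. Conclusions

We have studied an infinite film of freely rotating dipoles with completely random positions, at any thickness and in a range of densities that includes that of [1]. At every positive temperature:

a) The free film cannot be a ferromagnet whose magnetization approaches its zero-field value as a power of $h$, or even as $o(|\ln h|^{-1/3})$.

b) Under the same condition on the magnetization curve, it has no magnetic Bragg peaks, no in-plane quadrupolar order and no latent heat. All its states have the same symmetrized pair correlations.

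c) With a soft-magnetic plate at any finite distance, or a metal plate for electric dipoles, all these conclusions hold unconditionally.

d) In both films, the mean mechanical forces on the particles determine the symmetrized spin pair correlations.

In [1] the absence of magnetization was inferred from small cells. It is here a theorem for the infinite film, subject to (4) when the film is free, and it extends to the other conventional forms of order listed above.

Two questions remain open. We have not excluded a free film whose magnetization curve is so singular that (4) fails. We have also neither proved nor disproved that the Edwards–Anderson order parameter is positive at some $T>0$. A pair of randomly frozen states related by spin reversal has identical forces and pair correlations, and is compatible with both theorems.
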